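\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{times}
\usepackage{enumerate}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theo}[intro]{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\rst}{\mathring{\mathrm{Ric}}}
\newcommand{\rstg}{\rst_g}
\let\ve=\varepsilon
\let\vp=\varphi
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Sphere theorems with integral pinched traceless Ricci curvature]
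{Sphere theorems for three dimensional manifolds\\ with integral pinched traceless Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bour and Carron proved a sphere theorem for three-manifolds whose Schouten tensor is small in $L^{3/2}$ with respect to the Yamabe constant $Y$, and left open the case of the traceless Ricci tensor. We prove a scale invariant sphere theorem for this tensor, with no sign condition on the scalar curvature, and we show that the bound $Y/\sqrt6$ suggested by higher dimensions is not sufficient. This bound is sufficient, and optimal, for the volume normalized $L^p$ norm when $p\ge 9/5$, and it is not sufficient when $p<5/3$. The proofs use weighted area minimizing spheres in place of harmonic forms.
\end{abstract}
\maketitle

\section{Introduction}

By the work of R.~Hamilton \cite{H1,H2}, a closed three-manifold with nonnegative Ricci curvature is flat, or is covered by a round cylinder $\R\times\bS^2$, or is diffeomorphic to a spherical space form $\bS^3/\Gamma$. Several later theorems replace the pointwise hypothesis by an integral one. Following the four dimensional result of A.~Chang, M.~Gursky and P.~Yang \cite{CGY}, it was proved by G.~Catino and Z.~Djadli \cite{CD} and by Y.~Ge, C.-S.~Lin and G.~Wang \cite{GLW} that \textit{a closed manifold $(M^3,g)$ with $\scal_g>0$ and
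\[
\int_M|\rstg|^2dv_g<\frac1{24}\int_M\scal_g^2dv_g
\]
is diffeomorphic to a spherical space form.} Here $\rstg$ is the traceless Ricci tensor and $|\rstg|$ is its Hilbert--Schmidt norm.

One may also compare the curvature with the Yamabe constant
\[
Y(M^n,[g])=\inf_{\tilde g\in[g]}\vol(M,\tilde g)^{\frac2n-1}\int_M\scal_{\tilde g}dv_{\tilde g}.
\]
M.~Gursky \cite{Gu1} for $n=4$, and V.~Bour and G.~Carron \cite{BC1} for $n\ge5$, showed that \textit{if $(M^n,g)$ is closed, $Y(M,[g])>0$ and
\begin{equation}\label{eq:highdim}
\|\rstg\|_{L^{n/2}}\le\frac1{\sqrt{n(n-1)}}\,Y(M,[g]),
\end{equation}
then either $b_1(M)=0$, or equality holds and $(M,g)$ is conformal to a quotient of a cylinder over an Einstein manifold.}

The case $n=3$ was left open in \cite{BC2}, where Bour and Carron worked with the Schouten tensor instead. Let $\rho_1$ be the lowest eigenvalue of $\Ric_g$, and write $f_-=\max\{-f,0\}$. In its strongest form, their theorem says that \textit{a closed manifold $(M^3,g)$ with
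\begin{equation}\label{eq:schouten}
\bigl\|(\rho_1-\tfrac14\scal_g)_-\bigr\|_{L^{3/2}}\le\tfrac14\,Y(M,[g])
\end{equation}
carries a flat metric, or is diffeomorphic to a spherical space form or to a quotient of $\R\times\bS^2$.} Their proof rests on a Bochner argument for the operator $\square_g=\Delta_g+\frac12\rho_1$, where $\Delta_g$ is the nonnegative Laplacian. The lowest eigenvalue $r_1=\rho_1-\frac13\scal_g$ of $\rstg$ satisfies
\begin{equation}\label{eq:r1}
0\le-3r_1\le\sqrt6\,|\rstg|,
\end{equation}
and $6\,\square_g=6\Delta_g+\scal_g+3r_1$. The Yamabe constant only controls the larger operator $8\Delta_g+\scal_g$, so this argument does not reach \eqref{eq:highdim}. When $\scal_g\ge0$, the condition $\|\rstg\|_{L^{3/2}}\le\frac3{4\sqrt6}Y(M,[g])$ implies \eqref{eq:schouten}. For general metrics, to our knowledge, no sphere theorem under a condition $\|\rstg\|_{L^{3/2}}\le c\,Y(M,[g])$ was known, however small $c>0$.

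Our first result provides one. It extends \eqref{eq:schouten} to a family of pinchings which goes from the Schouten tensor to the traceless Ricci tensor. All manifolds are assumed to be connected.

\begin{theo}\label{thm:A}
Let $(M^3,g)$ be a closed Riemannian manifold such that
\begin{equation}\label{eq:A}
\|\rstg\|_{L^{3/2}}\le\frac1{4\sqrt6}\,Y(M,[g]),
\end{equation}
or more generally such that, for some $t\in(\frac14,\frac13]$,
\begin{equation}\label{eq:At}
\bigl\|(\rho_1-t\scal_g)_-\bigr\|_{L^{3/2}}\le\frac{(1-2t)^2}{4t}\,Y(M,[g]).
\end{equation}
Then
\begin{itemize}
\item either $g$ is flat,
\item or $M$ is diffeomorphic to a spherical space form.
\end{itemize}
\end{theo}

For $t=\frac14$, the inequality \eqref{eq:At} is \eqref{eq:schouten}. Taking $t$ close to $\frac14$, we see that Theorem~\ref{thm:A} contains the case of strict inequality in the theorem of Bour and Carron.

The constant $1/\sqrt6$ of \eqref{eq:highdim} can be reached with a slightly larger exponent.

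\begin{theo}\label{thm:B}
Let $(M^3,g)$ be a closed Riemannian manifold such that
\begin{equation}\label{eq:B}
\vol(M,g)^{\frac19}\,\|\rstg\|_{L^{9/5}}\le\frac1{\sqrt6}\,Y(M,[g]),
\end{equation}
or more generally such that $\vol(M,g)^{\frac19}\|r_1\|_{L^{9/5}}\le\frac13Y(M,[g])$. Then
\begin{itemize}
\item either $g$ is flat,
\item or $M$ is diffeomorphic to a spherical space form,
\item or $g$ is a Yamabe minimizer and the universal cover of $(M,g)$ is a round cylinder.
\end{itemize}
\end{theo}

Every metric of the third kind gives equality in \eqref{eq:B}, so the constant is optimal. By the H\"older inequality, Theorem~\ref{thm:B} also holds with $\vol(M,g)^{\frac23-\frac1p}\|\rstg\|_{L^p}$ on the left hand side, for any $p\ge\frac95$.

The closest earlier result is due to G.~Wang and W.~Wei \cite{WW}: \textit{if $(M^3,g)$ is closed, has positive total scalar curvature and is not diffeomorphic to a spherical space form, then
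\[
\vol(M,g)\int_M|\rstg|^2dv_g\ge\frac16\Bigl(\int_M\scal_gdv_g\Bigr)^2,
\]
with equality only for quotients of a round cylinder.} This gives the version of \eqref{eq:B} with $p=2$, by means of an identity which is quadratic in the curvature. Theorem~\ref{thm:B} goes below the exponent $2$ and only involves $r_1$. It is stronger than their theorem for Yamabe minimizers, but it does not give their bound by the total scalar curvature for other metrics.

Some loss in the constant or in the exponent is unavoidable, because the three dimensional version of the theorem of \cite{Gu1,BC1} is false.

\begin{theo}\label{thm:C}
Each of the following inequalities is satisfied by a locally conformally flat metric with positive Yamabe constant:
\begin{enumerate}[\rm (i)]
\item $\|\rstg\|_{L^{3/2}}<c\,Y(M,[g])$ on $M=\bS^1\times\bS^2$, for any given $c>2^{-2/3}/\sqrt6$;
\item $\|\rstg\|_{L^{3/2}}<\frac1{\sqrt6}Y(M,[g])$ on $M=(\bS^3/\Z_3)\,\#\,\bP^3(\R)$;
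\item $\vol(M,g)^{\frac23-\frac1p}\|\rstg\|_{L^p}<\frac1{\sqrt6}Y(M,[g])$ on $M=\bS^1\times\bS^2$, for any given $p\in[\frac32,\frac53)$.
\end{enumerate}
\end{theo}

The fundamental group in (ii) is $\Z_3*\Z_2$, so in dimension three \eqref{eq:highdim} does not even force $M$ to be diffeomorphic to a manifold of Hamilton's list.

Two questions remain. The best constant in \eqref{eq:A} lies between $\frac14/\sqrt6$ and $2^{-2/3}/\sqrt6$, and the best exponent in Theorem~\ref{thm:B} lies between $\frac53$ and $\frac95$. We have not determined either of them. We expect the best constant to be $2^{-2/3}/\sqrt6$, which is its value for warped products (Remark~\ref{rem:warped}).

The proofs of Theorems \ref{thm:A} and \ref{thm:B} have three ingredients. First, a manifold with positive Yamabe constant which is not a spherical space form contains homotopically nontrivial spheres (Section~\ref{sec:topology}). Secondly, the solution $U$ of a semilinear equation involving $r_1$ has integral at least $8\pi$ on each of these spheres, and this forces $\|U\|_{L^{3/2}}\ge Y(M,[g])$ (Sections \ref{sec:spheres} and \ref{sec:spherethm}). Thirdly, the pinching gives an upper bound for $U$, or prevents its existence (Section~\ref{sec:pinching}). Section~\ref{sec:pinching} also contains an improvement of the $L^2$ and $L^3$ theorems of \cite{BC2}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:examples}.

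The combination of the stability inequality with the Gauss--Bonnet formula goes back to R.~Schoen and S.-T.~Yau \cite{SY}. Weighted minimal surfaces are by now a standard tool for spectral curvature bounds; see G.~Antonelli and K.~Xu \cite{AX}, whose results cover the operator $\square_g$, and X.~Chai and Y.~Sun \cite{CS}. The conformal change in Proposition~\ref{prop:yamabe} is that of Gursky's modified scalar curvature \cite{Gu2}.

\section{Topological considerations}\label{sec:topology}

\begin{lem}\label{lem:pi2}
If $(M^3,g)$ is closed, $Y(M,[g])>0$ and $\pi_2(M)=0$, then $M$ is diffeomorphic to a spherical space form.
\end{lem}
\begin{proof}
If $\pi_1(M)$ were infinite, the universal cover of $M$ would be a noncompact $2$-connected three-manifold, hence contractible by the theorems of Hurewicz and Whitehead. But $M$ carries a metric of positive scalar curvature, which is impossible for a closed aspherical three-manifold \cite[Theorem 8.1]{GL}. So $\pi_1(M)$ is finite, and we conclude by G.~Perelman's proof of the elliptization conjecture \cite{P}.
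\end{proof}

Assume that $\pi_2(M)\ne0$. For a continuous metric $g$, let $\cA(g)$ be the infimum of the areas of the smooth maps $\bS^2\to M$ which are not homotopic to a constant. This quantity is nondecreasing in $g$, and $\cA(cg)=c\cA(g)$ for a constant $c>0$. In particular, $w\mapsto\cA(e^wg)$ is continuous for the uniform norm. We will use two results, due respectively to W.~Meeks and S.-T.~Yau (\cite[Theorem 7]{MY}, see also \cite[Proposition 3]{BBN}) and to H.~Bray, S.~Brendle and A.~Neves \cite[Theorem 1]{BBN}.

\begin{thm}\label{thm:MY}
Let $(M^3,g)$ be a smooth closed Riemannian manifold with $\pi_2(M)\neq0$.
\begin{enumerate}[\rm (i)]
\item The infimum $\cA(g)$ is attained by a smooth immersion.
\item We have $\cA(g)\min_M\scal_g\le8\pi$. If equality holds, the universal cover of $(M,g)$ is a round cylinder.
\end{enumerate}
\end{thm}

\section{A result on minimizing spheres}\label{sec:spheres}

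In this section, $(M^3,g)$ is a closed Riemannian manifold with $\pi_2(M)\neq0$. We construct conformal metrics $Ug$ with $\cA(Ug)\ge8\pi$, and we compare $U$ with the Yamabe operator.

\subsection{Preliminaries}
We write
\[
L_g=8\Delta_g+\scal_g,\qquad E_g(\vp)=\int_M\bigl(8|d\vp|^2+\scal_g\vp^2\bigr)dv_g,
\]
so that $Y(M,[g])$ is the largest constant for which
\begin{equation}\label{eq:sobolev}
\forall\vp\in C^1(M),\qquad Y(M,[g])\,\|\vp\|_{L^6}^2\le E_g(\vp).
\end{equation}
For $\sigma\ge0$, we set
\[
V_\sigma=(1+2\sigma)\rho_1-\sigma\scal_g=(1+2\sigma)r_1+\frac{1-\sigma}3\scal_g,
\qquad
\square_{g,\sigma}=\frac2{1+\sigma}\Delta_g+V_\sigma .
\]
Thus $\square_{g,0}=2\,\square_g$. Since $V_\sigma$ is Lipschitz, the lowest eigenvalue of $\square_{g,\sigma}$ has a positive eigenfunction of class $C^{2,\alpha}$. If $w$ is $C^2$ and $z=e^{(1+\sigma)w/2}$, then
\begin{equation}\label{eq:log}
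\frac{\square_{g,\sigma}z}{z}=\Delta_gw-\frac{1+\sigma}2|dw|^2+V_\sigma .
\end{equation}

\begin{lem}\label{lem:sphere}
Let $w\in C^\infty(M)$, and let $\Sigma$ be an immersed sphere which attains $\cA(e^wg)$. Then for every $\sigma\ge0$,
\[
\int_\Sigma\Bigl(\Delta_gw-\frac{1+\sigma}2|dw|^2+V_\sigma\Bigr)dA_g\le-8\pi\sigma .
\]
\end{lem}
\begin{proof}
All quantities refer to the metric $g$. Since $\bS^2$ is simply connected, $\Sigma$ has a unit normal field $\nu$. Let $\II$ be the second fundamental form, $H=\operatorname{div}_\Sigma\nu$ the mean curvature and $K$ the Gauss curvature of $\Sigma$, and let $w_\nu=dw(\nu)$.

The sphere $\Sigma$ minimizes $\int_\Sigma e^wdA_g$. The first variation gives $H=-w_\nu$, hence
\begin{equation}\label{eq:II}
|\II|^2\ge\tfrac12H^2=\tfrac12w_\nu^2 .
\end{equation}
The second variation gives, for every $f\in C^\infty(\Sigma)$,
\begin{equation}\label{eq:secondvar}
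\int_\Sigma\Bigl(|d_\Sigma f|^2-\bigl(|\II|^2+\Ric_g(\nu,\nu)-\nabla^2w(\nu,\nu)\bigr)f^2\Bigr)e^wdA_g\ge0 .
\end{equation}
With nonnegative Laplacians, we have
\[
\nabla^2w(\nu,\nu)=-\Delta_gw+\Delta_\Sigma w-Hw_\nu=-\Delta_gw+\Delta_\Sigma w+w_\nu^2 .
\]
Taking $f=e^{-w/2}$ in \eqref{eq:secondvar} and using \eqref{eq:II}, we get
\begin{equation}\label{eq:stab}
0\le\int_\Sigma\Bigl(-\Delta_gw+\frac14|d_\Sigma w|^2+\frac12w_\nu^2-\Ric_g(\nu,\nu)\Bigr)dA_g .
\end{equation}
On the other hand, the Gauss equation
\begin{equation}\label{eq:gausseq}
2K=\scal_g-2\Ric_g(\nu,\nu)+H^2-|\II|^2,
\end{equation}
the Gauss--Bonnet formula and \eqref{eq:II} give
\begin{equation}\label{eq:GB}
8\pi\le\int_\Sigma\Bigl(\scal_g-2\Ric_g(\nu,\nu)+\frac12w_\nu^2\Bigr)dA_g .
\end{equation}
We add $\sigma$ times \eqref{eq:GB} to \eqref{eq:stab}. The lemma follows, since $\Ric_g(\nu,\nu)\ge\rho_1$ and $\frac14|d_\Sigma w|^2+\frac{1+\sigma}2w_\nu^2\le\frac{1+\sigma}2|dw|^2$.
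\end{proof}

\subsection{A lower bound for the area of spheres}

\begin{prop}\label{prop:area}
Let $\sigma>0$. Then the lowest eigenvalue of $\square_{g,\sigma}$ is negative, and the equation
\begin{equation}\label{eq:main}
\Delta_gw-\frac{1+\sigma}2|dw|^2+V_\sigma+\sigma e^w=0
\end{equation}
has a solution $w\in C^2(M)$. This solution satisfies $\cA(e^wg)\ge8\pi$.
\end{prop}
\begin{proof}
We first claim that $\cA(e^wg)\ge8\pi$ for every $w\in C^2(M)$ which makes the left hand side of \eqref{eq:main} nonnegative. Let $w_j$ be smooth functions converging to $w$ in $C^2$. There are positive numbers $\ve_j\to0$ such that
\[
\Delta_gw_j-\frac{1+\sigma}2|dw_j|^2+V_\sigma\ge-(\sigma+\ve_j)e^{w_j}.
\]
By Theorem~\ref{thm:MY}(i) and Lemma~\ref{lem:sphere}, we have $(\sigma+\ve_j)\cA(e^{w_j}g)\ge8\pi\sigma$. The claim follows in the limit.

Let $\lambda$ be the lowest eigenvalue of $\square_{g,\sigma}$, and let $z_0=e^{(1+\sigma)w_0/2}$ be a positive eigenfunction. If $\lambda\ge0$, then by \eqref{eq:log} the claim applies to $w_0+c$ for every $c\in\R$. This gives $e^c\cA(e^{w_0}g)\ge8\pi$, which is absurd when $c\to-\infty$. So $\lambda<0$.

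It follows that $cz_0$ is a subsolution of the equation
\[
\square_{g,\sigma}z+\sigma z^{1+\frac2{1+\sigma}}=0
\]
when $c>0$ is small, and a supersolution when $c$ is large. The method of sub- and supersolutions provides a positive solution $z$, which is $C^{2,\alpha}$ by Schauder theory. By \eqref{eq:log}, the function $w=\frac2{1+\sigma}\log z$ solves \eqref{eq:main}, and the claim applies to it.
\end{proof}

\subsection{Comparison with the Yamabe operator}

\begin{prop}\label{prop:yamabe}
If $U\in C^2(M)$ is positive and $\cA(Ug)\ge8\pi$, then the lowest eigenvalue of $L_g-U$ is nonpositive.
\end{prop}
\begin{proof}
Suppose that it is positive. Approximating a positive eigenfunction in $C^2$, we find a smooth function $\vp>0$ with $L_g\vp>U\vp$. Let $\tilde g=\vp^4g$, and let $\Sigma$ be an immersed sphere which attains $\cA(\tilde g)$. We apply \eqref{eq:secondvar} and \eqref{eq:gausseq} in the metric $\tilde g$, with $w=0$ and $f=1$:
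\[
\int_\Sigma\scal_{\tilde g}dA_{\tilde g}
=8\pi+\int_\Sigma\bigl(2\Ric_{\tilde g}(\nu,\nu)+|\II|^2\bigr)dA_{\tilde g}\le8\pi .
\]
Since $\scal_{\tilde g}dA_{\tilde g}=\vp^{-1}L_g\vp\,dA_g$, we get $\cA(Ug)\le\int_\Sigma U\,dA_g<8\pi$, a contradiction.
\end{proof}

\section{A sphere theorem for three-dimensional manifolds}\label{sec:spherethm}

All our sphere theorems will be deduced from the following alternative.

\begin{thm}\label{thm:sphere}
Let $(M^3,g)$ be a closed Riemannian manifold with $Y(M,[g])>0$, and let $\sigma>0$. Then either $M$ is diffeomorphic to a spherical space form, or the following three statements hold.
\begin{enumerate}[\rm (i)]
\item The operator $\square_{g,\sigma}$ has a negative eigenvalue, and \eqref{eq:main} has a $C^2$ solution $w=\log U$.
\item The lowest eigenvalue of $L_g-U$ is nonpositive, and $\|U\|_{L^{3/2}}\ge Y(M,[g])$.
\item If $U$ and $\scal_g$ are equal to the same constant, then the universal cover of $(M,g)$ is a round cylinder.
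\end{enumerate}
\end{thm}
\begin{proof}
Assume that $M$ is not diffeomorphic to a spherical space form. By Lemma~\ref{lem:pi2}, $\pi_2(M)\neq0$. Proposition~\ref{prop:area} gives (i) and $\cA(Ug)\ge8\pi$, and Proposition~\ref{prop:yamabe} gives the first part of (ii). If $\vp$ is a first eigenfunction of $L_g-U$, then
\[
Y(M,[g])\,\|\vp\|^2_{L^6}\le E_g(\vp)\le\int_MU\vp^2dv_g\le\|U\|_{L^{3/2}}\|\vp\|_{L^6}^2,
\]
which gives the second part. In the situation of (iii), we have $\cA(g)\scal_g=\cA(Ug)\ge8\pi$, and Theorem~\ref{thm:MY}(ii) applies.
\end{proof}

\section{Integral pinching conditions}\label{sec:pinching}

In this section we write $Y=Y(M,[g])$. Each of the pinchings below implies $Y\ge0$. If $Y=0$ and $r_1=0$, then $g$ is Einstein with zero scalar curvature, hence flat.

\subsection{With a scale invariant pinching}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:r1}, the condition \eqref{eq:A} implies $\|r_1\|_{L^{3/2}}\le\frac1{12}Y$, which is \eqref{eq:At} for $t=\frac13$. So we assume \eqref{eq:At}.

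If $Y=0$, then $\Ric_g\ge t\scal_gg$. For $t=\frac13$ this means that $r_1=0$, and $g$ is flat. For $t<\frac13$, the trace gives $\scal_g\ge0$, and $Y=0$ forces $\scal_g=0$. Then $\Ric_g$ is nonnegative and traceless, so $g$ is again flat.

If $Y>0$, we take $\sigma=\frac{4t-1}{2-4t}>0$. Then $t=\frac{1+2\sigma}{4(1+\sigma)}$, and
\begin{align*}
4(1+\sigma)\,\square_{g,\sigma}
&=L_g+4(1+\sigma)(1+2\sigma)\rho_1-(1+2\sigma)^2\scal_g\\
&=L_g+\frac{4t}{(1-2t)^2}\,(\rho_1-t\scal_g).
\end{align*}
By \eqref{eq:sobolev} and the H\"older inequality, every $\vp\in C^\infty(M)$ satisfies
\[
4(1+\sigma)\int_M\vp\,\square_{g,\sigma}\vp\,dv_g
\ge\Bigl(Y-\frac{4t}{(1-2t)^2}\bigl\|(\rho_1-t\scal_g)_-\bigr\|_{L^{3/2}}\Bigr)\|\vp\|_{L^6}^2\ge0 .
\]
So statement (i) of Theorem~\ref{thm:sphere} fails, and $M$ is diffeomorphic to a spherical space form.
\end{proof}

\subsection{With the optimal constant}

We need an inequality between moments. The log-convexity used in its proof was observed by S.~Simi\'c \cite{Si}.

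\begin{lem}\label{lem:moments}
Let $f$ be a bounded positive function on a probability space, with $\int f=1$, and let $I_q=\int f^q$. Then
\[
9\,I_{15/8}^{4/9}\le2\,I_{5/2}^{1/3}+7\,I_{3/2},
\]
and the inequality is strict unless $f=1$ almost everywhere.
\end{lem}
\begin{proof}
Assume that $f$ is not almost everywhere equal to $1$. By Jensen's inequality, the numbers
\[
m=I_{3/2}-1,\qquad n=I_{5/2}^{1/3}-1,\qquad s=\frac{7m+2n}9
\]
are positive. We have to show that $I_{15/8}<(1+s)^{9/4}$.

For $q>1$, Taylor's formula gives
\[
J_q:=\frac{I_q-1}{q(q-1)}=\int\!\!\int_0^1(f-1)^2(1-\tau)\bigl(1+\tau(f-1)\bigr)^{q-2}d\tau .
\]
By the H\"older inequality, $J_{15/8}\le J_{3/2}^{5/8}J_{5/2}^{3/8}$, that is
\[
(I_{15/8}-1)^{\frac83}\le\kappa\,m^{\frac53}(3n+3n^2+n^3),
\qquad
\kappa=\Bigl(\frac{105}{64}\Bigr)^{\frac83}\Bigl(\frac43\Bigr)^{\frac53}\frac4{15}<1.62 .
\]
Since $7m+2n=9s$, the weighted arithmetic-geometric mean inequality gives
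\[
m^{\frac53}n^j\le c_j\,s^{\frac53+j},\qquad
c_j=\Bigl(\frac{45}{7(5+3j)}\Bigr)^{\frac53}\Bigl(\frac{27j}{2(5+3j)}\Bigr)^{j}.
\]
We have $c_1<1.2$, $c_2<2.5$ and $c_3<6.7$. Therefore
\begin{equation}\label{eq:mom1}
(I_{15/8}-1)^{\frac83}\le s^{\frac83}\,(6+13s+11s^2).
\end{equation}

On the other hand, the convexity of $x\mapsto x^{5/4}$ gives $(1+s)^{9/4}-1\ge\frac94s(1+\frac s2)^{5/4}$. Moreover $(\frac94)^{8/3}>8$, and $(1+\frac s2)^{10/3}$ is larger than its Taylor polynomial of degree three. Hence
\begin{equation}\label{eq:mom2}
\bigl((1+s)^{\frac94}-1\bigr)^{\frac83}\ge s^{\frac83}\Bigl(8+\frac{40}3s+\frac{70}9s^2+\frac{140}{81}s^3\Bigr).
\end{equation}
The polynomial in \eqref{eq:mom2} exceeds the one in \eqref{eq:mom1} by at least $2+\frac53s^3-\frac{29}9s^2$. This is positive, because
\[
2+\frac56s^3+\frac56s^3\ge3\Bigl(\frac{25}{18}\Bigr)^{\frac13}s^2>3.3\,s^2>\frac{29}9s^2 .\qedhere
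\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We scale $g$ to have volume $1$. By \eqref{eq:r1}, both hypotheses give $\|r_1\|_{L^{9/5}}\le\frac13Y$. If $Y=0$, then $g$ is flat. Assume that $Y>0$ and that $M$ is not diffeomorphic to a spherical space form. We apply Theorem~\ref{thm:sphere} with $\sigma=\frac7{13}$. Equation \eqref{eq:main} becomes
\[
13\Delta_gw-10|dw|^2+2\scal_g+7U=27|r_1|,\qquad U=e^w .
\]
Let $\vp=U^{5/8}$. The value of $\sigma$ has been chosen so that
\[
\int_M\bigl(13\Delta_gw-10|dw|^2\bigr)\vp^2dv_g=\frac{25}4\int_M|dw|^2\vp^2dv_g=16\int_M|d\vp|^2dv_g .
\]
Multiplying the equation by $\vp^2$ and using the H\"older inequality, we thus obtain
\begin{equation}\label{eq:energy}
2E_g(\vp)+7\int_MU^{\frac94}dv_g=27\int_M|r_1|\,U^{\frac54}dv_g\le9Y\Bigl(\int_MU^{\frac{45}{16}}dv_g\Bigr)^{\frac49}.
\end{equation}

Let $N=\|U\|_{L^{3/2}}$ and $f=(U/N)^{3/2}$, so that $\int_Mf\,dv_g=1$. With the notation of Lemma~\ref{lem:moments}, the inequality \eqref{eq:sobolev} reads $E_g(\vp)\ge YN^{5/4}I_{5/2}^{1/3}$. Dividing \eqref{eq:energy} by $N^{5/4}$, we get
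\[
2Y\,I_{5/2}^{1/3}+7N\,I_{3/2}\le9Y\,I_{15/8}^{4/9}.
\]
But $N\ge Y$ by Theorem~\ref{thm:sphere}(ii). By Lemma~\ref{lem:moments}, this is only possible if $f=1$, $N=Y$, and $\vp$ gives equality in \eqref{eq:sobolev}. Hence $U=Y$ and $\vp$ is constant. So $g$ is a Yamabe minimizer, and $\scal_g=Y=U$. We conclude by Theorem~\ref{thm:sphere}(iii).
\end{proof}

\subsection{With a subcritical Yamabe constant}

For $p\ge2$, the volume factor can be replaced by a better quantity. Let
\[
Y_p(g)=\inf_{\vp\ne0}\frac{E_g(\vp)}{\|\vp\|^2_{L^{2p/(p-1)}}}.
\]
This number has the same sign as $Y$.

\begin{thm}\label{thm:subcritical}
Let $(M^3,g)$ be a closed Riemannian manifold such that, for some $p\in[2,\infty)$,
\[
\|r_1\|_{L^p}\le\frac13\,Y_p(g)\qquad\text{or}\qquad\|\rstg\|_{L^p}\le\frac1{\sqrt6}\,Y_p(g).
\]
Then
\begin{itemize}
\item either $g$ is flat,
\item or $M$ is diffeomorphic to a spherical space form,
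\item or the universal cover of $(M,g)$ is a round cylinder.
\end{itemize}
\end{thm}
\begin{proof}
As before, we may assume that the first inequality holds, that $Y>0$, and that $M$ is not diffeomorphic to a spherical space form. We apply Theorem~\ref{thm:sphere} with $\sigma=1$. Equation \eqref{eq:main} becomes
\[
\Delta_gU+U^2=3|r_1|\,U .
\]
Multiplying by $U^{p-2}$ and integrating, we get
\[
\int_MU^pdv_g\le3\int_M|r_1|\,U^{p-1}dv_g\le3\|r_1\|_{L^p}\|U\|_{L^p}^{p-1},
\]
so that $\|U\|_{L^p}\le3\|r_1\|_{L^p}\le Y_p(g)$. If $\vp$ is a first eigenfunction of $L_g-U$ and $q=\frac{2p}{p-1}$, Theorem~\ref{thm:sphere}(ii) gives
\[
Y_p(g)\|\vp\|_{L^q}^2\le E_g(\vp)\le\int_MU\vp^2dv_g\le\|U\|_{L^p}\|\vp\|_{L^q}^2 .
\]
So all these inequalities are equalities. Equality in the first H\"older inequality gives $U=3|r_1|$, hence $U$ is harmonic and therefore constant. Equality in the last line shows that $\vp$ is constant and that its eigenvalue is $0$. Thus $\scal_g=U$, and Theorem~\ref{thm:sphere}(iii) applies.
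\end{proof}

\begin{rem}
Assume that $Y>0$, and let $\lambda$ and $\mu$ be the lowest eigenvalues of $L_g$ and of $4\Delta_g+\scal_g$. Then $\lambda\ge\mu\ge\min\scal_g$, and the H\"older inequality gives
\[
Y_3(g)\ge(Y\lambda)^{1/2},\qquad Y_2(g)\ge Y^{3/4}\lambda^{1/4}.
\]
The two theorems of \cite[Section 5]{BC2} on the traceless Ricci tensor use the smaller quantities $(Y\mu)^{1/2}$ and $Y^{3/4}(\min\scal_g)^{1/4}$, so Theorem~\ref{thm:subcritical} improves both of them.
\end{rem}

\section{Examples}\label{sec:examples}

Let $h$ be the unit round metric of $\bS^2$, let $g_0=ds^2+h$, and let $Y_\ell$ be the Yamabe constant of $g_0$ on $(\R/\ell\Z)\times\bS^2$. According to \cite{Ko,Sc}, the metric $g_0$ is a Yamabe minimizer when $\ell\le2\pi$, and
\begin{equation}\label{eq:limitY}
\lim_{\ell\to\infty}Y_\ell=Y(\bS^3)=6(2\pi^2)^{2/3}.
\end{equation}

Let $g=\phi(s)^{-2}g_0$. We have $\rst_{g_0}=\frac13(h-2ds^2)$, and the traceless part of the $g_0$-Hessian of $\phi$ is $-\phi''\,\rst_{g_0}$. The formula for a conformal change thus gives $\rstg=(1-\phi''/\phi)\,\rst_{g_0}$, and
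\begin{equation}\label{eq:warped}
\int\bigl(\sqrt6\,|\rstg|\bigr)^pdv_g=2^p\cdot4\pi\int\phi^{2p-3}\Bigl|1-\frac{\phi''}\phi\Bigr|^pds .
\end{equation}
The function $\psi(s)=(\cosh2s)^{-1/2}$ defines the metric of the catenoid of $\R^4$. It satisfies
\begin{equation}\label{eq:catenoid}
1-\frac{\psi''}\psi=3\psi^4,\qquad
2^{\frac32}\cdot4\pi\int_\R(3\psi^4)^{\frac32}ds=6^{\frac32}\pi^2=\frac12\,Y(\bS^3)^{\frac32}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) Let $\psi_j(s)=\psi(s-j\ell)$ and $\phi=\sum_{j\in\Z}\psi_j$. This function is smooth, positive and $\ell$-periodic, and
\[
0<1-\frac{\phi''}\phi=\frac{\sum_j3\psi_j^5}{\sum_j\psi_j}\le\max_j3\psi_j^4 .
\]
Hence $|1-\phi''/\phi|^{3/2}\le\sum_j(3\psi_j^4)^{3/2}$. Integrating over one period, we deduce from \eqref{eq:warped} and \eqref{eq:catenoid} that $\sqrt6\,\|\rstg\|_{L^{3/2}}\le2^{-2/3}Y(\bS^3)$ for every $\ell$. We conclude by \eqref{eq:limitY}.

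\smallskip
(ii) Let $T$ be large, let $r$ be the distance to a point of the round manifold $\bS^3/\Z_3$, and let $s=T+\log\tan(r/2)$. On the punctured ball $\{s\le T-1\}$, the round metric is $\cosh^{-2}(s-T)\,g_0$. We remove the ball $\{s<0\}$ and identify antipodal points of its boundary. We obtain $M=(\bS^3/\Z_3)\,\#\,\bP^3(\R)$. The subset $\{s<T-1\}$ of $M$ is conformal to an open subset of the quotient of $(\R\times\bS^2,g_0)$ by $(s,x)\mapsto(-s,-x)$, hence to an open subset of the round $\bP^3(\R)$.

On the interval $[\frac T2,\frac T2+1]$, the two functions $2^{-3/2}e^T\psi(s)$ and $\cosh(s-T)$ are of the form $\frac12e^{T-s}(1+O(e^{-T}))$, where the error is measured in $C^2$. We interpolate between them with a translate of a fixed cutoff function. This gives a function $\phi$ which is equal to the first one for $s\le\frac T2$, is equal to the second one for $s\ge\frac T2+1$, and satisfies $1-\phi''/\phi=O(e^{-T})$ in between. Let $g$ be equal to $\phi^{-2}g_0$ on $\{s\le T-1\}$ and to the round metric elsewhere. Since $\psi$ is even, $g$ is a smooth metric on $M$. Only one half of the catenoid is used, so \eqref{eq:warped} and \eqref{eq:catenoid} give
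\begin{equation}\label{eq:half}
\lim_{T\to\infty}\sqrt6\,\|\rstg\|_{L^{3/2}}=4^{-2/3}\,Y(\bS^3).
\end{equation}

We bound the Yamabe constant by cutting the neck, as in \cite{Ko}. We compute in a metric $\hat g\in[g]$ which is equal to $g_0$ on $\{s\le\frac T2\}$. Let $\theta(s)$ be a smooth function equal to $0$ for $s\le1$ and to $\frac\pi2$ for $s\ge\frac T2$, with $|\theta'|=O(1/T)$. We extend it by $\frac\pi2$ to the rest of $M$. For $\vp\in C^\infty(M)$, the H\"older inequality gives
\[
E_{\hat g}(\vp\cos\theta)+E_{\hat g}(\vp\sin\theta)=E_{\hat g}(\vp)+8\int_M(\theta')^2\vp^2dv_{\hat g}
\le E_{\hat g}(\vp)+O(T^{-\frac43})\|\vp\|_{L^6}^2 .
\]
The round metrics of $\bP^3(\R)$ and $\bS^3/\Z_3$ have Yamabe constants $2^{-2/3}Y(\bS^3)$ and $3^{-2/3}Y(\bS^3)$. By conformal invariance and the triangle inequality in $L^3$, the left hand side is at least
\[
3^{-\frac23}Y(\bS^3)\bigl(\|\vp^2\cos^2\theta\|_{L^3}+\|\vp^2\sin^2\theta\|_{L^3}\bigr)\ge3^{-\frac23}Y(\bS^3)\|\vp\|_{L^6}^2 .
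\]
Thus $Y(M,[g])\ge3^{-2/3}Y(\bS^3)-O(T^{-4/3})$. Together with \eqref{eq:half}, this proves (ii).

\smallskip
(iii) We take $\ell=2\pi$, so that $Y_\ell=2(8\pi^2)^{2/3}$, and we denote by $\langle\cdot\rangle$ the mean value over one period. By \eqref{eq:warped},
\[
Q:=\biggl(\frac{\sqrt6\,\vol(M,g)^{\frac23-\frac1p}\|\rstg\|_{L^p}}{Y(M,[g])}\biggr)^p
=\bigl\langle\phi^{-3}\bigr\rangle^{\frac{2p-3}3}\Bigl\langle\phi^{2p-3}\Bigl|1-\frac{\phi''}\phi\Bigr|^p\Bigr\rangle .
\]
For $\phi=e^{\ve\cos s}$, we have $1-\phi''/\phi=1+\ve\cos s-\ve^2\sin^2s$. The two mean values are respectively
\[
1+\frac94\ve^2+O(\ve^3)\qquad\text{and}\qquad1+\Bigl(\frac94(p-1)^2-\frac34p\Bigr)\ve^2+O(\ve^3).
\]
Therefore $Q=1+\frac34p(3p-5)\ve^2+O(\ve^3)$, which is less than $1$ when $p<\frac53$ and $\ve\ne0$ is small.
\end{proof}

\begin{rem}\label{rem:warped}
The constant in Theorem~\ref{thm:C}(i) cannot be lowered with metrics $g=\phi(s)^{-2}g_0$ on $(\R/\ell\Z)\times\bS^2$. Indeed, $Y_\ell\le Y_{2\ell}$ by Aubin's lemma on finite covers (see \cite{AN}). Using $\phi(s/2)$ as a test function for $Y_{2\ell}$, then the H\"older inequality and \eqref{eq:warped}, we get
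\[
Y_\ell\le2(8\pi)^{\frac23}\,\frac{\int_0^\ell(1-\phi''/\phi)\,\phi^2ds}{\bigl(\int_0^\ell\phi^6ds\bigr)^{1/3}}
\le2^{\frac23}\sqrt6\,\|\rstg\|_{L^{3/2}} .
\]
\end{rem}

\end{document}
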